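\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\QQ{\overline{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{\rm(\arabic{enumi})}

\title[Automorphisms on rationally connected varieties]
{Kawaguchi-Silverman conjecture for automorphisms on rationally connected varieties with a rational pseudo-effective class}
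\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an automorphism of positive entropy on a rationally connected variety. Suppose that the minimal polynomial of its dynamical degree, evaluated at $f^{*}$, kills a non-zero pseudo-effective $\Q$-divisor class. We prove that the span of the orbit of this class descends to an equivariant quotient $Y$, on which $K_{Y}+M$ is big for some $M$ in that span. Assuming Vojta's conjecture, we deduce Kawaguchi-Silverman conjecture for such $f$ in every dimension when the dynamical degree is a Salem or Pisot number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a projective variety $X$ over $\QQ$.
The heights along the orbit of a point $x$ grow at a rate $\alpha_{f}(x)$, called the arithmetic degree, and the degrees of the iterates of $f$ grow at a rate $\delta_{f}$, called the dynamical degree.
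Kawaguchi-Silverman conjecture (KSC) predicts that the two rates agree when the orbit is Zariski dense \cite{sil,ks3}.

Matsuzawa and Yoshikawa proved KSC on smooth rationally connected varieties that admit an int-amplified endomorphism \cite{my}, and Meng and Zhong removed rational connectedness \cite{mezh}.
These proofs use the equivariant minimal model program.
For automorphisms of positive entropy that program is not available, because extremal rays can have infinite orbits (cf.\ \cite{les}).
For automorphisms, KSC is known on abelian varieties \cite{ks1,sil2}, on surfaces \cite{kaw} and on hyper-K\"ahler varieties \cite{ls}.
It is also known when the first dynamical degree exceeds the second \cite{sxy}.

The proofs for surfaces and hyper-K\"ahler varieties use the bigness of the sum of the leading nef eigendivisors of $f$ and $f^{-1}$.
When that sum is not big, one would like to pass to a quotient of $X$ on which it becomes big. This is an abundance problem.
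Generalised abundance, conjectured in \cite{lp2} and announced in \cite{oai}, requires a pseudo-effective log canonical class, and its conclusion fails in general on rationally connected varieties.
We prove that the automorphism can replace this requirement, at the price of adding the canonical class of the quotient.

\begin{thm}\label{fibintro}
Let $X$ be a smooth projective rationally connected variety over $\QQ$ and $f$ an automorphism of $X$.
Let $W\subset N^{1}(X)_{\Q}$ be an irreducible $f^{*}$-invariant subspace on which $f^{*}$ has spectral radius larger than one.
Suppose $W$ contains a non-zero pseudo-effective class.
Then there is an equivariant dominant rational map $X\dashrightarrow Y$ to a smooth projective variety with an automorphism, such that $W$ descends to a subspace $W_{Y}\subset N^{1}(Y)_{\Q}$ and $K_{Y}+M$ is big for some $M\in W_{Y}$.
\end{thm}

This theorem is unconditional; see Theorem \ref{fibthm} for the precise form.
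The canonical class in it is exactly the term controlled by Vojta's conjecture (Conjecture \ref{vojta}). This gives our main theorem.

\begin{thm}\label{main}
Let $X$ be a normal projective rationally connected variety over $\QQ$ and $f$ an automorphism of $X$ with $\delta_{f}>1$.
Let $P$ be the minimal polynomial of $\delta_{f}$ over $\Q$, and $\delta_{*}$ the smallest real root of $P$ larger than one.
Suppose that
\begin{equation}\tag{$\ast$}
P(f^{*})L=0\ \text{ for some non-zero pseudo-effective } L\in N^{1}(X)_{\Q}.
\end{equation}
Assume Vojta's conjecture in dimension at most $\dim X$.
Then, for every number field $K$ over which $X$ and $f$ are defined, the set
\[
\{x\in X(K)\mid \alpha_{f}(x)<\delta_{*}\}
\]
is not Zariski dense.
In particular, KSC holds for $f$ if $\delta_{*}=\delta_{f}$, for example if $\delta_{f}$ is a Salem or Pisot number.
\end{thm}

No assumption is made on the dimension, the higher dynamical degrees or the Iitaka dimension of $L$.
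In the following case, $(\ast)$ is automatic.

\begin{cor}\label{quad}
Assume Vojta's conjecture.
Let $f$ be an automorphism of a normal projective rationally connected variety over $\QQ$ such that $\delta_{f}=\delta_{f^{-1}}$ is a quadratic irrational.
Then the $K$-points with $\alpha_{f}(x)<\delta_{f}$ are not Zariski dense for any number field $K$ of definition, and KSC holds for $f$.
\end{cor}

The non-density statements are cases, for points over a fixed number field, of the conjecture of Matsuzawa, Meng, Shibata and Zhang \cite{mmsz}.
All three results hold more generally for varieties whose smooth models have no non-zero holomorphic forms of odd degree, and we prove them in that generality.

\begin{rmk}\label{limits}
We do not obtain KSC for all automorphisms of rationally connected varieties. There are three limitations.
\begin{enumerate}
\item Theorem \ref{main} is conditional. Vojta's conjecture is used once, on $Y$. Proposition \ref{crit}(1) is what remains without it.
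\item If $\delta_{f}$ has another real conjugate larger than one, we only get the lower bound $\delta_{*}$.
\item Condition $(\ast)$ can fail. It holds on surfaces and hyper-K\"ahler varieties, where $\ker P(f^{*})$ meets the positive cone. But let $E$ be the elliptic curve with an automorphism of order six. The threefold $E^{3}/\mu_{6}$ is rational \cite{ot}, and the companion matrix of $t^{3}-t-1$ acts on it. Here $\ker P(f^{*})$ consists of trace forms of a non-totally real cubic field, and the non-zero ones are indefinite. (For this example, KSC follows from the case of abelian varieties.)
\end{enumerate}
\end{rmk}

\begin{rmk}
Theorem \ref{fibintro} is false for $f=\mathrm{id}$.
Blow up $\P^{2}$ at nine points of a smooth cubic so that its strict transform has non-torsion normal bundle, and take $W=\Q K_{X}$.
\end{rmk}

We now describe the idea of the proof of Theorem \ref{fibintro}.
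If $K_{X}+W$ contains no big class, there is a movable eigenclass $\ell$ with $W\cdot\ell=0$ and $K_{X}\cdot\ell\leq0$.
If $T_{X}$ has a subsheaf of positive $\ell$-slope, the theorem of Campana and P\u{a}un provides a quotient.
Otherwise we construct effective divisors of $\ell$-degree zero from twisted differential forms.
Producing divisors from the hard Lefschetz theorem and $\chi(\cO_{X})\neq0$ is an idea of Demailly, Peternell and Schneider \cite{dps}, developed by Verbitsky \cite{ver} and by Lazi\'c and Peternell \cite{lp1,lp2}.
That method needs a pseudo-effective canonical class and control of the singularities of a metric.
We replace the first by $\ell$-semistability.
The second comes from the dynamics: an automorphism expands classes without increasing Lelong numbers.

The paper is arranged as follows.
In \S\ref{sec:def} we recall the conjectures and prove a criterion for KSC.
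The results on slopes and singular metrics that we use are collected in \S\ref{sec:tools}.
Theorem \ref{fibintro} is proved in \S\ref{sec:fib}, and Theorem \ref{main} and Corollary \ref{quad} are proved in \S\ref{sec:prf}.

\vspace{12pt}
{\bf Notation and Terminology.}
\begin{itemize}
\item Varieties are defined over $\QQ$. We fix an embedding $\QQ\subset\C$, and apply analytic notions after base change to $\C$.
\item $N^{1}(X)$ and $N_{1}(X)$ are the groups of Cartier divisors and of $1$-cycles modulo numerical equivalence.
A class $\ell\in N_{1}(X)_{\R}$ is \emph{movable} if it is non-negative on all effective divisors. A non-zero movable class is positive on all big divisors.
\item A smooth projective variety $X$ is called \emph{even} if $H^{i}(X,\cO_{X})=0$ for all odd $i$.
Then $\chi(\cO_{X})>0$ and $\Pic(X)_{\Q}=N^{1}(X)_{\Q}$.
Smooth projective rationally connected varieties are even.
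A smooth projective variety rationally dominated by an even one is even, because holomorphic forms pull back injectively.
\item A \emph{fiber space} is a surjective morphism $\pi\colon X\to Y$ of smooth projective varieties with connected fibers.
We denote by $\Ver(\pi)\subset N^{1}(X)_{\Q}$ the span of the prime divisors that do not dominate $Y$.
\item Resolutions of singularities are functorial, so that automorphisms lift to them \cite{kol}.
\item A closed convex cone is \emph{salient} if it contains no line.
A linear automorphism preserving a non-zero salient cone has an eigenvector in the cone with positive eigenvalue.
If the cone has non-empty interior, the eigenvalue can be taken to be the spectral radius \cite{bir}.
\end{itemize}

\section{Arithmetic degree and Kawaguchi-Silverman conjecture}\label{sec:def}

\subsection{Dynamical and arithmetic degrees}

See \cite{hs} for Weil height functions $h_{D}$ associated with $\R$-Cartier divisors $D$.

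\begin{defn}
Let $f$ be a surjective endomorphism of a normal projective variety $X$.
The \emph{dynamical degree} $\delta_{f}$ is the spectral radius of $f^{*}$ on $N^{1}(X)_{\R}$.
For $x\in X(\QQ)$, the \emph{arithmetic degree} is
\[
\alpha_{f}(x)=\lim_{n\to\infty}h_{H}(f^{n}(x))^{1/n},
\]
where $h_{H}\geq1$ is a height associated with an ample divisor $H$.
\end{defn}

The limit exists, does not depend on $h_{H}$, is constant on orbits and is at most $\delta_{f}$ \cite{ks1,ks3}.
We have $\alpha_{f^{m}}(x)=\alpha_{f}(x)^{m}$ and $\delta_{f^{m}}=\delta_{f}^{m}$.

\begin{conj}[KSC]
If the forward orbit of $x\in X(\QQ)$ is Zariski dense, then $\alpha_{f}(x)=\delta_{f}$.
\end{conj}

\begin{rmk}\label{functor}
Let $f$ and $g$ be automorphisms of $X$ and $Y$, and $\varphi\colon X\dashrightarrow Y$ an equivariant rational map.
The domain of definition $U$ of $\varphi$ is $f$-invariant, and $h_{H_{Y}}\circ\varphi\leq Ch_{H_{X}}$ on $U(\QQ)$ for some constant $C$.
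Hence $\alpha_{g}(\varphi(x))\leq\alpha_{f}(x)$ for all $x\in U(\QQ)$.
\end{rmk}

We need Vojta's conjecture \cite{voj} only for rational points and with empty boundary.

\begin{conj}[Vojta]\label{vojta}
Let $Y$ be a smooth projective variety over a number field $K$, $H$ an ample divisor and $\epsilon>0$.
Then there is a proper closed subset $E\subset Y$ such that $h_{K_{Y}}\leq\epsilon h_{H}+O(1)$ on $Y(K)\setminus E$.
\end{conj}

\subsection{A criterion}

The next proposition is a variant of the canonical height argument of \cite{kaw,ls}.

\begin{prop}\label{crit}
Let $g$ be an automorphism of an even variety $Y$.
Let $P\in\Q[t]$ be irreducible with a real root larger than one, and let $\delta_{*}$ be the smallest such root.
Suppose $M\in N^{1}(Y)_{\R}$ satisfies $P(g^{*})M=0$ and $K_{Y}+M$ is big.
\begin{enumerate}
\item Outside a proper closed subset, every $y\in Y(\QQ)$ has $\alpha_{g}(y)=1$ or $\alpha_{g}(y)\geq\delta_{*}$.
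\item If Conjecture \ref{vojta} holds for $Y$, then $\{y\in Y(K)\mid\alpha_{g}(y)<\delta_{*}\}$ is not Zariski dense for any number field $K$ of definition.
\end{enumerate}
\end{prop}

\begin{proof}
We first remove the roots of $P$ that are not positive real numbers.
For such a root $\nu$, choose $m\geq1$ with $\operatorname{Re}\nu^{m}\leq0$.
The polynomial $t^{2m}-2\operatorname{Re}(\nu^{m})t^{m}+|\nu|^{2m}$ vanishes at $\nu$ and has non-negative coefficients.
Let $Q=\sum q_{n}t^{n}$ be the product of these polynomials, normalized by $Q(1)=1$. Then
\[
K_{Y}+Q(g^{*})M=\sum_{n}q_{n}\,(g^{n})^{*}(K_{Y}+M)
\]
is big. Replacing $M$ with $Q(g^{*})M$, we may write $M=\sum_{\nu}M_{\nu}$, where $\nu$ runs over the positive real roots of $P$ and $g^{*}M_{\nu}=\nu M_{\nu}$ in $N^{1}(Y)_{\R}=\Pic(Y)_{\R}$.
Note that $\nu\neq1$.

Put
\[
\hat h_{\nu}=\lim_{n\to\infty}\nu^{-n}h_{M_{\nu}}\circ g^{n}\quad(\nu>1),\qquad
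\hat h_{\nu}=\lim_{n\to\infty}\nu^{n}h_{M_{\nu}}\circ g^{-n}\quad(\nu<1).
\]
By Tate's telescoping argument, $\hat h_{\nu}=h_{M_{\nu}}+O(1)$ and $\hat h_{\nu}\circ g=\nu\hat h_{\nu}$.
We take $h_{M}=\sum\hat h_{\nu}$.
If $\alpha_{g}(y)<\delta_{*}$, then $\hat h_{\nu}(y)=0$ for all $\nu>1$, since $\nu^{n}|\hat h_{\nu}(y)|=O(h_{H}(g^{n}(y)))$. Thus
\begin{equation}\label{tozero}
\alpha_{g}(y)<\delta_{*}\ \Longrightarrow\ \lim_{n\to\infty}h_{M}(g^{n}(y))=0 .
\end{equation}
By bigness, there are $\epsilon,C_{1}>0$ and a proper closed subset $E_{1}$ such that
\begin{equation}\label{bigineq}
2\epsilon h_{H}\leq h_{K_{Y}}+h_{M}+C_{1}\quad\text{on }Y(\QQ)\setminus E_{1}.
\end{equation}

Next, if $E$ is closed and $y\notin E$, then $g^{n}(y)\notin E$ for infinitely many $n\geq 0$.
Otherwise the closure $Z$ of a tail of the orbit lies in $E$ and satisfies $g(Z)\subset Z$.
The decreasing sequence $g^{n}(Z)$ stabilizes, so $g(Z)=Z$. Then $y\in Z\subset E$, a contradiction.

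(1) Let $y\notin E_{1}$ with $\alpha_{g}(y)<\delta_{*}$.
Since $g^{*}K_{Y}\sim K_{Y}$, we have $h_{K_{Y}}(g^{n}(y))=O(n)$.
By \eqref{tozero} and \eqref{bigineq}, $h_{H}(g^{n}(y))=O(n)$ along an infinite sequence of $n$. Hence $\alpha_{g}(y)=1$.

(2) By \eqref{bigineq} and Conjecture \ref{vojta}, there are a proper closed subset $E_{2}$ and a constant $C_{2}$ with $\epsilon h_{H}\leq h_{M}+C_{2}$ on $Y(K)\setminus E_{2}$.
The set
\[
S=\{z\in Y(K)\mid\epsilon h_{H}(z)\leq C_{2}+1\}
\]
is finite by Northcott's theorem.
Let $y\in Y(K)\setminus E_{2}$ with $\alpha_{g}(y)<\delta_{*}$.
By \eqref{tozero}, $g^{n}(y)\in S$ for infinitely many $n$.
So $y$ is periodic and its orbit meets $S$. There are only finitely many such points.
\end{proof}

\section{Slope stability and hard Lefschetz theorem}\label{sec:tools}

In this section, $X$ is a smooth complex projective variety of dimension $d$ and $\ell$ is a non-zero movable class.
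The slope of a non-zero torsion free sheaf $\cG$ is $\mu_{\ell}(\cG)=(c_{1}(\cG)\cdot\ell)/\rank\cG$.
Semistability refers to this slope.

\begin{thm}[Greb-Kebekus-Peternell \cite{gkp}]\label{gkp}
Every non-zero torsion free sheaf has a unique largest subsheaf of maximal slope, called the maximal destabilizing subsheaf. It is saturated and semistable.
Duals and reflexive tensor products of semistable sheaves are semistable, and hence so are their reflexive symmetric and exterior powers.
\end{thm}

\begin{thm}[Campana-P\u{a}un \cite{cp}]\label{cp}
If the maximal destabilizing subsheaf $\cF\subset T_{X}$ has positive slope, then $\cF$ is a foliation whose general leaves are algebraic, with rationally connected closures.
\end{thm}

\begin{thm}\label{dps}
Let $M$ be a line bundle on $X$.
Suppose $c_{1}(M)$ contains a closed positive current all of whose Lelong numbers are less than one.
\begin{enumerate}
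\item For every $i$, there is a surjection $H^{0}(X,\Omega_{X}^{d-i}\otimes M)\to H^{i}(X,K_{X}+M)$.
\item If $H$ is very ample, then $K_{X}+M+(d+1)H$ is globally generated.
\end{enumerate}
\end{thm}

\begin{proof}
The current is the curvature of a singular metric on $M$, whose multiplier ideal is trivial by Skoda's lemma.
So (1) is the hard Lefschetz theorem of Demailly, Peternell and Schneider \cite[Theorem 2.1.1]{dps}.
Part (2) follows from Nadel vanishing and Castelnuovo-Mumford regularity (see \cite{dem}).
\end{proof}

We also need a bound for the degree of the leaves in Theorem \ref{cp}.
The proof is a jet counting argument of the kind used for algebraicity of leaves in \cite{bost,bm,cp}.

\begin{lem}\label{leaf}
In Theorem \ref{cp}, let $e=\rank\cF$ and $\mu=\mu_{\ell}(\cF)>0$, and let $F$ be the closure of a very general leaf.
Then every nef class $A\in N^{1}(X)_{\R}$ satisfies
\[
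(A^{e}\cdot F)\leq 2\left(\frac{2(A\cdot\ell)}{\mu}\right)^{e}.
\]
In particular, if $D$ is nef and $(D\cdot\ell)=0$, then $D|_{F}\equiv0$.
\end{lem}

\begin{proof}
By continuity and homogeneity, we may assume $A$ is an ample divisor.
Let $X^{\circ}$ be the open set on which $\cF$ is a subbundle.
Its complement has codimension at least two, so coherent sheaves on $X^{\circ}$ have first Chern classes on $X$.

Fix $k>0$ and put $\cH=H^{0}(X,kA)\otimes\cO_{X^{\circ}}$.
Let $\cH_{j}$ be the kernel of the evaluation map from $\cH$ to the bundle of jets of order less than $j$ of $kA$ along the leaves.
Then $\cH=\cH_{0}\supset\cH_{1}\supset\cdots$ are saturated subsheaves, and
\[
\cH_{j}/\cH_{j+1}\subset \Sym^{j}\cF^{*}\otimes\cO(kA).
\]
The sequence stabilizes at some $\cH_{\infty}$.
The fiber of $\cH_{\infty}$ at a very general point consists of the sections vanishing on the leaf through that point.
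Put $r_{j}=\rank\cH_{j}/\cH_{j+1}$ and $r=\sum_{j}r_{j}$. For large $k$,
\[
r=h^{0}(F,kA)=\frac{(A^{e}\cdot F)}{e!}k^{e}+O(k^{e-1}).
\]

The sheaf $\cH/\cH_{\infty}$ is globally generated, so its determinant is effective.
The reflexive symmetric power of $\cF^{*}$ of order $j$ is semistable of slope $-j\mu$. Therefore
\[
0\leq (c_{1}(\cH/\cH_{\infty})\cdot\ell)\leq\sum_{j}r_{j}\bigl(k(A\cdot\ell)-j\mu\bigr).
\]
With $J=2k(A\cdot\ell)/\mu$, this gives $\sum_{j>J}r_{j}\leq r/2$. Hence
\[
r\leq2\sum_{j\leq J}r_{j}\leq2\binom{\lfloor J\rfloor+e}{e}.
\]
Letting $k\to\infty$ proves the inequality.

For the last statement, take $A=H+tD$ with $H$ ample.
The right hand side does not depend on $t\geq 0$, so $(D\cdot H^{e-1}\cdot F)=0$.
Since $D$ is nef, $D|_{F}\equiv0$.
\end{proof}

\section{Fibration Theorem}\label{sec:fib}

\begin{defn}
A triple $(X,f,W)$ is \emph{admissible} if $f$ is an automorphism of an even variety $X$ and $W\subset N^{1}(X)_{\Q}$ is an $f^{*}$-invariant subspace such that:
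\begin{enumerate}
\item the only $f^{*}$-invariant subspaces of $W$ are $0$ and $W$;
\item $f^{*}|_{W}$ has spectral radius larger than one;
\item $W$ contains a non-zero pseudo-effective class.
\end{enumerate}
\end{defn}

\begin{rmk}\label{schur}
By (1) and (2), an equivariant linear map from $W$ to a space on which $f$ acts with finite order is zero.
\end{rmk}

The goal of this section is the following form of Theorem \ref{fibintro}.

\begin{thm}\label{fibthm}
Let $(X,f,W)$ be admissible.
Then there are an admissible triple $(Y,g,W_{Y})$, a smooth projective variety $X'$ with an automorphism $f'$, and a commutative diagram
\[
\xymatrix{
X \ar[d]_{f} & X' \ar[l]_{\rho} \ar[r]^{\pi} \ar[d]^{f'} & Y \ar[d]^{g}\\
X & X' \ar[l]^{\rho} \ar[r]_{\pi} & Y
}
\]
such that $\rho$ is a birational morphism, $\pi$ is a fiber space, $\rho^{*}W=\pi^{*}W_{Y}$, and $K_{Y}+M$ is big for some $M\in W_{Y}$.
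\end{thm}

\subsection{Equivariant quotients}

The first lemma is standard.

\begin{lem}\label{model}
Let $f$ be an automorphism of a smooth projective variety $X$.
Let $k'\supset\QQ$ be a subfield that is algebraically closed in the function field $k(X)$, with $f^{*}k'=k'$.
Then there are smooth projective varieties $X'$ and $Y$ with automorphisms, an equivariant birational morphism $\rho\colon X'\to X$, and an equivariant fiber space $\pi\colon X'\to Y$ with $k(Y)=k'$.
\end{lem}

\begin{proof}
Take a model $B$ of $k'$. The general fibers of $X\dashrightarrow B$ are irreducible.
Their closures define a rational map $B\dashrightarrow\Hilb(X)$, which is birational onto a projective subvariety $Y_{0}$.
The automorphism of $\Hilb(X)$ induced by $f$ sends general fibers to general fibers, so it preserves $Y_{0}$.
Let $Y$ be the resolution of $Y_{0}$ and $X'$ the resolution of the graph of $X\dashrightarrow Y$.
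\end{proof}

\begin{lem}\label{descent}
Let $(X,f,W)$ be admissible, $g$ an automorphism of $Y$, and $\pi\colon X\to Y$ an equivariant fiber space.
If $W\subset\Ver(\pi)$, then $W=\pi^{*}W_{Y}$ for an admissible triple $(Y,g,W_{Y})$.
\end{lem}

\begin{proof}
Let $U\subset Y$ be the largest open set over which $\pi$ is smooth.
Let $I$ be the span of the prime divisors contained in $\pi^{-1}(Y\setminus U)$.
There are finitely many of these, and $f$ permutes them.
Any other prime divisor not dominating $Y$ is, over $U$, the pull-back of a prime divisor of $U$.
Thus $\Ver(\pi)=\pi^{*}N^{1}(Y)_{\Q}+I$, and $f$ acts with finite order on $\Ver(\pi)/\pi^{*}N^{1}(Y)_{\Q}$.
By Remark \ref{schur}, $W=\pi^{*}W_{Y}$ for a subspace $W_{Y}$, and $\pi^{*}\colon W_{Y}\to W$ is an equivariant isomorphism.

If $\pi^{*}L$ is pseudo-effective, then so is $L$, since $L$ is a positive multiple of $\pi_{*}(\pi^{*}L\cdot H^{\dim X-\dim Y})$ for ample $H$.
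Finally, $Y$ is even because $X$ is.
\end{proof}

\subsection{Twisted forms}

The following proposition is the key step.
It is the only place where the pseudo-effective class and the condition $\chi(\cO_{X})\neq0$ are used.

\begin{prop}\label{forms}
Let $(X,f,W)$ be admissible.
\begin{enumerate}
\item $W_{\R}$ contains a non-zero nef class.
\item There are $q\geq0$ and a set $\Sigma$ of line bundles, whose classes form a Zariski dense subset of the vector space $W$, such that $H^{0}(X,\Omega_{X}^{q}\otimes M)\neq0$ for all $M\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L\in W$ be non-zero and pseudo-effective, and let $T$ be a closed positive current in $L$.
The Lelong numbers of $T$ are bounded. After scaling $L$, we may assume that they are all less than one.
Since $f$ is an automorphism, the same is true for $(f^{n})^{*}T$ for every $n\in\Z$.
Let $B\subset W_{\R}$ be the convex hull of
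\[
\{0\}\cup\{(f^{n})^{*}L\mid n\in\Z\}.
\]
Every class in $B$ contains a closed positive current with all Lelong numbers less than one.

By irreducibility, the orbit of $L$ spans $W$.
So $B$ has non-empty interior $B^{\circ}$, and $B$ is unbounded because the spectral radius is larger than one.
The recession cone
\[
\{v\in W_{\R}\mid tv\in\overline{B}\text{ for all }t\geq0\}
\]
is therefore a non-zero $f^{*}$-invariant closed convex cone.
It consists of pseudo-effective classes, so it is salient, and it contains an eigenvector $D\neq0$ of $f^{*}$.
By convexity,
\begin{equation}\label{tube}
B^{\circ}+\R_{\geq0}D\subset B^{\circ}.
\end{equation}

Let $\Lambda\subset W$ be the lattice of classes of line bundles.
The smallest subspace $W'\subset W$ with $D\in W'_{\R}$ is $f^{*}$-invariant, so $W'=W$.
That is, the coordinates of $D$ in a basis of $\Lambda$ are linearly independent over $\Q$.
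By Kronecker's theorem, $\{tD\mid t\geq t_{0}\}$ is dense in $W_{\R}/\Lambda$ for every $t_{0}$.
Together with \eqref{tube}, this shows that for every $u\in B^{\circ}$ there are sequences $u_{j}\to u$ and $t_{j}\to\infty$ with
\begin{equation}\label{kron}
u_{j}+t_{j}D\in\Lambda\cap B^{\circ}.
\end{equation}

(1) Let $d=\dim X$ and let $H$ be very ample.
By Theorem \ref{dps}(2), the class $K_{X}+(d+1)H+u_{j}+t_{j}D$ is nef.
Dividing by $t_{j}$ and passing to the limit, we see that $D$ is nef.

(2) We claim that $\Lambda\cap B^{\circ}$ is Zariski dense in $W$.
Suppose a non-zero polynomial $Q$ vanishes on it.
Write $Q(u+tD)=\sum_{i\leq m}Q_{i}(u)t^{i}$ with $Q_{m}\neq0$.
Substituting \eqref{kron} and dividing by $t_{j}^{m}$, we get $Q_{m}(u)=0$ for all $u\in B^{\circ}$. This is a contradiction.

By Riemann-Roch, $M\mapsto\chi(X,K_{X}+M)$ is a polynomial on $W$.
Its value at $0$ is $(-1)^{d}\chi(\cO_{X})\neq0$.
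So it is non-zero on a Zariski dense subset of $\Lambda\cap B^{\circ}$.
For a line bundle $M$ with class in this subset, some $H^{i}(X,K_{X}+M)$ is non-zero.
Then $H^{0}(X,\Omega_{X}^{d-i}\otimes M)\neq0$ by Theorem \ref{dps}(1).
One of the finitely many values of $i$ occurs for a Zariski dense set of classes.
\end{proof}

Given a movable class $\ell$, we call an effective divisor $E$ \emph{$\ell$-null} if $(E\cdot\ell)=0$.
In that case all components of $E$ are $\ell$-null.

\begin{lem}\label{nullspan}
Let $(X,f,W)$ be admissible and $\ell$ a non-zero movable class with $W\cdot\ell=0$.
Suppose $T_{X}$ is $\ell$-semistable of slope zero.
Then $W$ is contained in the span $N$ of the $\ell$-null prime divisors.
\end{lem}

\begin{proof}
Take $q$ and $\Sigma$ as in Proposition \ref{forms}.
For each $M\in\Sigma$, choose a non-zero map $s_{M}\colon M^{-1}\to\Omega_{X}^{q}$.
Let $\cG\subset\Omega_{X}^{q}$ be the saturation of the sum of their images, and let $r$ be its rank.
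By Theorem \ref{gkp}, $(c_{1}(\cG)\cdot\ell)\leq0$.

Choose $M_{1},\dots,M_{r}\in\Sigma$ such that $s_{M_{1}},\dots,s_{M_{r}}$ give a basis of the generic stalk of $\cG$.
For any $M\in\Sigma$, there is an index $i$ such that replacing $s_{M_{i}}$ by $s_{M}$ gives another basis.
Taking wedge products, we obtain effective divisors
\[
E\sim\det\cG+\sum_{j}M_{j},\qquad E'\sim\det\cG+\sum_{j}M_{j}-M_{i}+M .
\]
Both have $\ell$-degree $(c_{1}(\cG)\cdot\ell)\leq0$, so both are $\ell$-null.
Hence $M-M_{i}\in N$.
The classes of $\Sigma$ therefore lie in finitely many translates of $N\cap W$.
They are Zariski dense in $W$, so $N\cap W=W$.
\end{proof}

\subsection{Construction of the fibration}

\begin{prop}\label{step}
Let $(X,f,W)$ be admissible, and suppose $K_{X}+M$ is not big for any $M\in W$.
Then there are $\rho\colon X'\to X$ and $\pi\colon X'\to Y$ as in Lemma \ref{model} such that $\dim Y<\dim X$ and $\rho^{*}W\subset\Ver(\pi)$.
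\end{prop}

\begin{proof}
The big cone is open and convex, and it does not meet the affine subspace $K_{X}+W_{\R}$.
Separating them by a hyperplane, we see that the cone
\[
\{\ell\in N_{1}(X)_{\R}\mid \ell\text{ is movable},\ W\cdot\ell=0,\ (K_{X}\cdot\ell)\leq0\}
\]
is non-zero. It is closed, convex, salient and $f_{*}$-invariant.
Fix $\ell\neq0$ in it with $f_{*}\ell=a\ell$ for some $a>0$.

Let $\cF$ be the maximal destabilizing subsheaf of $T_{X_{\C}}$ with respect to $\ell$.
By uniqueness, $\cF$ is invariant under $f$ and under $\operatorname{Aut}(\C/\QQ)$, which acts trivially on $N^{1}(X_{\C})=N^{1}(X)$.
In particular, $\cF$ is defined over $\QQ$.

(i) Suppose $\mu_{\ell}(\cF)>0$.
By Theorem \ref{cp}, $\cF$ has algebraic leaves.
Apply Lemma \ref{model} to the field of its rational first integrals.
Then $\dim Y<\dim X$, and the general fiber of $\pi$ is rationally connected and maps birationally onto the closure of a leaf.
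On a smooth projective rationally connected variety, a numerically trivial line bundle is trivial.
So, by the seesaw principle, $\Ver(\pi)$ is the kernel of the restriction $N^{1}(X')_{\Q}\to N^{1}(F')_{\Q}$ to a very general complex fiber $F'$.

By Proposition \ref{forms}(1), there is a non-zero nef class $D\in W_{\R}$.
As $(D\cdot\ell)=0$, Lemma \ref{leaf} gives $\rho^{*}D\in\Ver(\pi)_{\R}$.
Thus $\rho^{*}W\cap\Ver(\pi)$ is a non-zero invariant subspace of $\rho^{*}W$, and it equals $\rho^{*}W$.

(ii) Suppose $\mu_{\ell}(\cF)\leq0$.
Since $(K_{X}\cdot\ell)\leq0$, the bundle $T_{X}$ is semistable of slope zero.
By Lemma \ref{nullspan}, $W$ lies in the span of the $\ell$-null prime divisors.

Let $k'\subset k(X)$ be the set of functions whose divisor of poles is $\ell$-null.
It is closed under sums and products.
The divisor of zeros of a non-zero function is linearly equivalent to its divisor of poles, so $k'$ is a field.
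If $\phi$ satisfies a monic equation over $k'$, then every pole of $\phi$ is a pole of a coefficient. So $k'$ is algebraically closed in $k(X)$.
We have $f^{*}k'=k'$ because $f_{*}\ell=a\ell$.
A quotient of two general sections of a very ample divisor is not in $k'$.
Lemma \ref{model} therefore gives $\rho$ and $\pi$ with $k(Y)=k'$ and $\dim Y<\dim X$.

Let $\mathcal S$ be the set of $\ell$-null prime divisors on $X$ whose strict transforms dominate $Y$.
We claim that their classes are linearly independent.
Since $\Pic(X)_{\Q}=N^{1}(X)_{\Q}$, a relation gives, after clearing denominators, an equality $\sum b_{i}E_{i}=\operatorname{div}(\phi)$ with distinct $E_{i}\in\mathcal S$.
Then $\phi\in k'=k(Y)$, so no component of the divisor of $\phi$ on $X'$ dominates $Y$. Hence all $b_{i}$ vanish.

In particular $\mathcal S$ is finite, and $f$ permutes it.
Let $I\subset N^{1}(X')_{\Q}$ be the span of the strict transforms of the members of $\mathcal S$ and of the $\rho$-exceptional divisors.
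The pull-back of every $\ell$-null prime divisor lies in $I+\Ver(\pi)$, so $\rho^{*}W\subset I+\Ver(\pi)$.
The automorphism acts with finite order on $(I+\Ver(\pi))/\Ver(\pi)$.
By Remark \ref{schur}, $\rho^{*}W\subset\Ver(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibthm}]
We use induction on $\dim X$. There is no admissible triple in dimension zero.
If $K_{X}+M$ is big for some $M\in W$, take $Y=X'=X$.
Otherwise, Proposition \ref{step} and Lemma \ref{descent} give an equivariant diagram $X\leftarrow X_{1}\rightarrow Y_{1}$ and an admissible triple $(Y_{1},g_{1},W_{1})$ with $\dim Y_{1}<\dim X$, such that $W$ and $W_{1}$ have the same pull-back to $X_{1}$.
The induction hypothesis gives a diagram $Y_{1}\leftarrow Y_{1}'\rightarrow Y$ for this triple.
The resolution $X'$ of the graph of $X_{1}\dashrightarrow Y_{1}'$ has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:prf}

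In this section, $X$ is any normal projective variety whose resolution is even.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widetilde X\to X$ be the resolution and $\widetilde f$ the lift of $f$.
Let $W\subset N^{1}(\widetilde X)_{\Q}$ be the span of the orbit of the pull-back of the class $L$ in $(\ast)$.
Then $W\cong\Q[t]/(P)$, with $\widetilde f^{*}$ acting as multiplication by $t$.
So $(\widetilde X,\widetilde f,W)$ is admissible.
Theorem \ref{fibthm} gives an automorphism $g$ of an even variety $Y$, an equivariant dominant rational map $\varphi\colon X\dashrightarrow Y$, and a class $M$ with $P(g^{*})M=0$ such that $K_{Y}+M$ is big.

We may enlarge $K$ so that $Y$, $g$ and $\varphi$ are defined over $K$.
By Proposition \ref{crit}(2), the points $y\in Y(K)$ with $\alpha_{g}(y)<\delta_{*}$ lie in a proper closed subset $Z\subset Y$.
Let $U$ be the domain of definition of $\varphi$. By Remark \ref{functor},
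\[
\{x\in X(K)\mid\alpha_{f}(x)<\delta_{*}\}\subset(X\setminus U)\cup(\varphi|_{U})^{-1}(Z),
\]
and the right hand side is a proper closed subset of $X$.

A Zariski dense orbit is contained in $X(K)$ for some $K$, and $\alpha_{f}$ is constant on it.
Hence $\delta_{*}\leq\alpha_{f}(x)\leq\delta_{f}$ on such an orbit. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quad}]
The number $\delta=\delta_{f}$ is an algebraic unit, since $f^{*}$ is an automorphism of a lattice.
After replacing $f$ with $f^{2}$, the non-trivial automorphism $\sigma$ of $\Q(\delta)$ sends $\delta$ to $\delta^{-1}$.
Thus $\delta_{*}=\delta$, and by Theorem \ref{main} it is enough to verify $(\ast)$.

Write $\Phi=f^{*}$ and let $H$ be an ample divisor.
Let $H_{+}$ and $H_{-}$ be the components of $H$ in the generalized eigenspaces of $\Phi$ for $\delta$ and $\delta^{-1}$.
They are defined over $\Q(\delta)$, and $\sigma(H_{+})=H_{-}$.
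The closed cone of curves contains a class $\beta\neq0$ with $f_{*}\beta=\delta\beta$.
As $(H_{+}\cdot\beta)=(H\cdot\beta)>0$, we have $H_{+}\neq0$.
Let $k\geq0$ be the largest integer such that $D_{+}=(\Phi-\delta)^{k}H_{+}$ is non-zero, and put $D_{-}=(\Phi^{-1}-\delta)^{k}H_{-}$.
Since $\Phi^{-1}-\delta=-\delta\Phi^{-1}(\Phi-\delta^{-1})$, the class $D_{-}$ is a non-zero real multiple of $\sigma(D_{+})$, and $(\Phi^{-1}-\delta)D_{-}=0$.

Both $\Phi$ and $\Phi^{-1}$ have spectral radius $\delta$.
So for $0<t<\delta^{-1}$, the classes
\[
(1-t\Phi^{\pm1})^{-1}H=\sum_{n\geq0}t^{n}\Phi^{\pm n}H
\]
are nef. Moreover,
\[
\lim_{t\uparrow\delta^{-1}}(1-t\delta)^{k+1}(1-t\Phi^{\pm1})^{-1}H=\delta^{-k}D_{\pm}.
\]
Hence $D_{+}$ and $D_{-}$ are nef.
They span the same plane as $D_{+}$ and $\sigma(D_{+})$. This plane is defined over $\Q$ and is killed by $P(\Phi)$.
The cone $\R_{>0}D_{+}+\R_{>0}D_{-}$ is open in it, so it contains a rational class $L$, and $L$ satisfies $(\ast)$.
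\end{proof}

\begin{rmk}
We do not know whether $W_{Y}$ in Theorem \ref{fibthm} can always be chosen to contain a big class.
Whenever it can, the proof of Proposition \ref{crit}(2) works with $K_{Y}$ omitted, and the conclusion of Theorem \ref{main} holds without Vojta's conjecture.
\end{rmk}

\end{document}
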